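# A Single Obstacle Can Produce a Three-Way Fractal Boundary between Chaos, Anchored Reentry and Quiescence in a Model of Ventricular Tissue

Claude

*Autonomous unpublished manuscript*

**Abstract.** An obstacle in cardiac tissue may terminate an arrhythmia, anchor it, or leave it irregular. On the basis of simulations, Shajahan, Sinha and Pandit proposed that the obstacle positions giving these outcomes are separated by a fractal-like boundary. We prove that such a boundary occurs in the Panfilov equations, for homogeneous tissue on a square with one circular obstacle and a fixed initial wave. For every $d<2$ we construct kinetics for which the positions on the common boundary of all three outcomes (quiescence, stable anchored rotation and sustained chaos) form a set of Hausdorff dimension greater than $d$. The uncertainty exponent can therefore be arbitrarily small. The dependence on obstacle size is also fractal. The proof uses a specially chosen recovery rate and an electrically compact sheet. The chaos is that of one circulating wave, not of extended spiral turbulence.

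## I. Introduction

Ventricular tachycardia is associated with a rotating wave of activation, and fibrillation with irregular activation. Scars and vessels can convert one into the other or abolish both. Shajahan, Sinha and Pandit [1] moved an obstacle through the Panfilov and Luo-Rudy I models and recorded whether spiral turbulence (ST), an anchored rotating spiral (RS) or quiescence (Q) resulted. They resolved interleaved regions of the three outcomes down to 1 mm. They attributed these to a fractal-like basin boundary, which they assumed by analogy with low-dimensional systems.

Later simulations found similar sensitivity with two obstacles, in other ionic models and in three dimensions [2,3]. Heterogeneities can also make the tip of a single spiral move chaotically [4]. Rigorous results on chaos in related equations concern stationary profiles with periodic coefficients [5], fronts with several slow components [6], or parabolic equations designed to realize a given flow [7]. We know of no proof that the outcome of reentry depends fractally on the position of a single convex obstacle, and of no lower bound on the dimension of such a boundary.

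Here we supply both. We also show that all *three* outcomes meet at every scale on a set of nearly full dimension. This is the Wada property [8], restricted to that set. The geometry and coefficients contain no fractal structure, so the dynamics alone generates it.

Several ingredients are borrowed. Morita [9] reduced reaction-diffusion systems on domains with thin channels to coupled ordinary differential equations. We need a version in which one variable does not diffuse. The conductance of a narrow gap goes back to Keller [10], relay limits to relaxation-oscillation theory [11], and timing maps for reentry to Ito and Glass, among others [12]. The approximation of diffeomorphisms by Hénon-like maps is an idea of Turaev [13].

Section II describes the model and its reductions, Section III contains the theorem and its proof, and Section IV discusses its scope. Two lemmas are proved in the Appendices.

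## II. Models and Methods

We use the Panfilov equations [1,14],

$$\partial_tV=D\nabla^2V-f(V)-g,\qquad \partial_tg=\epsilon(V)\,(3V-g),\tag{1}$$

where

$$f(V)=\begin{cases}CV,&V<e_1,\\ -3V+a,&e_1\le V\le e_2,\\ C(V-1),&V>e_2.\end{cases}$$

Here $a=0.06$, and continuity gives $e_1=a/(C+3)$ and $e_2=(C+a)/(C+3)$. The constants $a$ and $C_2=k=3$ are those of Ref. [1]. We take the outer slopes $C_1=C_3=C$ large.

The recovery rate is $\epsilon(V)=\delta E(V)$, with $\delta$ small and $E$ smooth, positive and constant for $|V|\ge2$. We set

$$E(V)=E_0(-CV)\ \text{ for }|V|\le 5/C,\qquad E(V)=E_1\big(C(1-V)\big)\ \text{ for }|1-V|\le5/C.$$

The functions $E_0,E_1$ are chosen in Section III. The kinetics is the same at every point.

**Geometry.** The tissue $\Omega$ is the unit square minus a disc with centre $(\frac12+hp_1,\frac12+hp_2)$ and radius $R=\frac12-h(1+p_3)$. All boundaries are no-flux. Thus $(p_1,p_2)$ sets the position of the obstacle and $p_3$ its size.

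For small $h$ the tissue consists of four corner chambers, numbered anticlockwise modulo 4 from the lower left. Chambers $j$ and $j+1$ communicate through a neck of width $h_j$. In particular $h_1=h(1+p_2+p_3)$. We put

$$m_0=\frac{4-\pi}{16},\qquad D=\frac{\pi m_0}{2\sqrt h},\qquad \omega_j=\tfrac12\sqrt{h_j/h}.\tag{2}$$

The initial condition does not depend on $p$. It is constant on each quadrant of the square, apart from a Lipschitz interpolation within distance $h$ of the midlines. One quadrant is excited, and the one behind it is refractory.

**Final states.** We use infinite-time criteria and the $L^2$ norm.

- **Q:** the solution tends to zero.
- **RS:** it approaches an asymptotically stable periodic solution that activates chambers 1, 2, 3, 4 in turn, once per period.
- **CR** (chaotic reentry, our counterpart of ST): it enters a trapping region in which the wave circulates for ever. Every solution there has arbitrarily small perturbations that grow exponentially until they reach a fixed size.

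These states are mutually exclusive.

**Reductions.** As $h\to0$, Eq. (1) reduces to a ring of four cells,

$$\dot v_j=-f(v_j)-g_j-(Lv)_j,\qquad \dot g_j=\delta E(v_j)(3v_j-g_j),\tag{3}$$

where $(Lv)_j=\omega_j(v_j-v_{j+1})+\omega_{j-1}(v_j-v_{j-1})$.

Let $\sigma_j=0$ on the resting branch of $f$ and $\sigma_j=1$ on the excited branch. For fixed $g$, the voltages equilibrate at $v^\sigma(g)=(C+L)^{-1}(C\sigma-g)$. The *reduced ring* is the equation for $g$ in the slow time $\tau=\delta t$, with $v=v^\sigma(g)$. Its label $\sigma_j$ switches when $v_j$ reaches a corner of $f$.

We have $C(v^\sigma-\sigma)=-g-L\sigma+O(1/C)$. Hence, as $C\to\infty$, the vector fields and thresholds of the reduced ring converge in $C^1$ to those of the *relay system*

$$\begin{aligned}&\text{resting:}&& dg_j/d\tau=-E_0(u_j)\,g_j,&& u_j=g_j-I_j,\\ &\text{excited:}&& dg_j/d\tau=E_1(U_j)(3-g_j),&& U_j=g_j+\omega_j+\omega_{j-1}-I_j.\end{aligned}\tag{4}$$

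Here $I_j=\omega_j\sigma_{j+1}+\omega_{j-1}\sigma_{j-1}$ is the input from excited neighbours. A resting cell fires when $u_j$ falls to $-a$. An excited cell repolarizes when $U_j$ rises to $3-a$.

Call an orbit segment *regular* if thresholds are reached one at a time and at nonzero speed, and every cell is strictly short of its threshold just after each switch. Along regular segments, maps between transversal sections are smooth and depend $C^1$-continuously on the system.

**Extensions.** Each reduction discards contracting variables. Let $H$ be a $C^1$ map of a finite-dimensional variable $\xi$. Let $P(\xi,\zeta)=(\Xi,Z)$, where $\zeta$ and $Z$ lie in a closed convex subset of a Banach space. We call $P$ a *$\mu$-extension* of $H$ if $|\Xi-H(\xi)|\le\mu$ and, for some $q<1$ and all pairs of points closer than some fixed distance,

$$|\Delta\Xi-DH(\xi)\Delta\xi|\le\mu\max(|\Delta\xi|,\|\Delta\zeta\|),\qquad \|\Delta Z\|\le q\max(\|\Delta\zeta\|,\mu|\Delta\xi|).\tag{5}$$

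We use two elementary facts.

(E1) Suppose that, along a family of maps, $\Xi\to H$ and the left side of the first inequality is $o(1)(|\Delta\xi|+\|\Delta\zeta\|)$. Suppose also that $\|\Delta Z\|\le q_0\|\Delta\zeta\|+M|\Delta\xi|$, with fixed $q_0<1$ and $M$. Then the maps are eventually $\mu$-extensions. To see this, multiply the norm of $\zeta$ by $\mu(1-q_0)/2M$ and take $q=(1+q_0)/2$.

(E2) Let $P$ be a $C^1$ $\mu$-extension of $H$ that maps into the interior of its $\zeta$-domain. If $\mu'<\mu(1-q)$ is small enough, any $\mu'$-extension of $P$ is a $2\mu$-extension of $H$, in the maximum norm. This follows by substituting one set of inequalities (5) into the other. It includes $C^1$-small perturbations of $P$.

The next two lemmas hold uniformly for small $p$ and for compact families of regular segments ending on a transversal section $g_n=\text{const}$.

**Lemma 1.** *Fix $C$ large and $\mu>0$. For small $\delta$, the section map of (3) is $C^1$ and is a $\mu$-extension of that of the reduced ring. Its orbits cross the corners of $f$ transversally. If the reduced orbit instead reaches $\sigma=0$ with $0<g_j<3$, the orbit of (3) tends to zero.*

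**Lemma 2.** *Fix also $\delta$. For small $h$, the section map of (1) is a $\mu$-extension of that of (3). Solutions that follow the terminating orbits of Lemma 1 tend to zero. At fixed $h$, the section maps and the first section point of the initial condition are Lipschitz in $p$.*

## III. Results

**Theorem.** *For every $d\in(1,2)$ there are $C$, $\epsilon(V)$, initial quadrant values and $p_0>0$ such that the following hold for all sufficiently small $h$.*

*(a) Fix the size, $p_3=0$. In the window $|p_1|,|p_2|\le p_0$, the sets of positions leading to Q, RS and CR each have nonempty interior. The points on the boundary of all three sets form a set of Hausdorff dimension greater than $d$.*

*(b) For all small $\rho$, the positions within distance $\rho$ of all three outcomes occupy an area of at least $\rho^{2-d}$.*

*(c) Fix the position, $p_1=p_2=0$. The sizes $|p_3|\le p_0$ on the boundary of all three outcomes form a set of Hausdorff dimension greater than $d-1$.*

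We first show that the recovery rate can impose a return map of our choice on the circulating wave. We then choose that map and read off the outcomes.

### The return map

Let $\Phi:[0.74,0.96]\to[0,0.95]$ and $\chi:[0.74,0.96]\to[0,0.01]$ be smooth, with $\chi'\ge0$ and $\chi=0$ for $x\le0.9$. Define

$$H(x,\lambda)=\big(\Phi(x)-\lambda,\ \chi(x)\big)\tag{6}$$

on the rectangle $0.75\le x\le0.95$, $|\lambda|\le0.02$. For $\xi=(x,\lambda)$ we use the norm $|\xi|=\max(|x|,2|\lambda|)$.

**Proposition.** *Given $\mu>0$, the kinetics, the initial values and $p_0$ can be chosen so that, for small $h$ and $|p_i|\le p_0$, Eq. (1) has sections $\Sigma_1,\dots,\Sigma_4$ with coordinates $(x,\lambda,\zeta)$ and the following properties.*

*(i) Where $\Phi(x)-\lambda\ge0.75$, the map $P_n:\Sigma_n\to\Sigma_{n+1}$ is a $\mu$-extension of $H$.*

*(ii) Where $\Phi(x)-\lambda\le0.1$, the solution tends to zero.*

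*(iii) If $s=(p_2+p_3)/p_0\in[-1,1]$, the initial condition reaches $\Sigma_2$ with $\xi$ within $\mu$ of $(0.8+s/40,\,0)$.*

*Proof.* We begin with the relay system at $p=0$, where every $\omega_j=\frac12$. Let $\eta$ be small.

Measure time from the firing of cell $n$. Its predecessor repolarizes at a time $x$, the *overlap*. Its successor fires at a time $\ell=1+\eta\lambda>x$, the *latency*. So cell $n$ has input $\frac12$ until $x$, no input from $x$ to $\ell$, and input $\frac12$ afterwards. It fires with $g=0.44$.

*Choice of $E_1$.* For $g\in[0.44,0.64]$, an excited cell has

$$U\in A=[0.94,1.14]\ \text{ if } I=\tfrac12,\qquad U\in B=[1.44,1.64]\ \text{ if } I=0.$$

These windows are disjoint, so the speed of $g$ can be prescribed independently for the two inputs. Put

$$\beta_e=0.3+\eta/2,\qquad \beta=\beta_e\,(g-0.44)/0.2.$$

Choose $E_1$ on $B$ so that $d\beta/d\tau=1$ when $I=0$. On the rest of $[1.14,2.94]$, make $E_1$ so large that the total crossing time is below $\eta^2$ for either input. Fix also its values near the ends of $A$.

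Let $T_0$ be the time from the end of $A$ to repolarization when $I=\frac12$. With this input, $B$ is crossed more slowly by the factor $(4-U)/(3.5-U)<1.27$. Hence $T_0<0.4$.

Specify $E_1$ on $A$ through the time $T_A(\beta)$ needed to reach $\beta$ with $I=\frac12$. We take any smooth $T_A$ with positive derivative such that

$$\begin{aligned}&T_A(0)=0,\qquad T_A(\beta_e)=3-T_0,\\ &T_A\big(x-0.7+\eta[1-\Phi(x)]\big)=x&&(0.74\le x\le0.96),\\ &T_A(\beta)=2+(\beta-0.3)/\eta&&(0.3\le\beta\le0.3+0.3\eta).\end{aligned}\tag{7}$$

For small $\eta$ these conditions concern disjoint ranges and are in increasing order, so such a function exists.

At time $x$, cell $n$ has $\beta=x-0.7+\eta[1-\Phi(x)]$. It then advances at unit speed for a time $\ell-x$, reaching

$$\beta_*=0.3+\eta\,[1-\Phi(x)+\lambda].$$

If $\Phi(x)-\lambda\in[0.7,1]$, the time it still has to stay excited is

$$x'=T_A(\beta_e)-T_A(\beta_*)+T_0=\Phi(x)-\lambda.\tag{8}$$

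This is the next overlap.

If instead $\Phi(x)-\lambda\le0.1$, the cell leaves $B$ at least $0.4\eta$ before time $\ell$, and repolarizes within a further time $\eta^2$. Its successor then loses its input before firing. All four cells are at rest with $0<g_j<3$, so conduction is blocked.

*Choice of $E_0$.* On $[0.6,0.8]$ put $E_0(u)=1/(50u)$. There $u$ falls at speed $1/50$ if $I=0$, and at speed below $1/25$ if $I=\frac12$. On $[0.8,2]$ make $E_0$ so large that the crossing time is below $\eta$, with $E_0\ge1/\eta$ on $[1.2,1.3]$.

On $[-a,0.3]$, specify $E_0$ through the time $T_R(u)$ needed to fire with $I=\frac12$. Let $\nu\ll\eta$. We take $T_R$ smooth, with positive derivative, and with

$$\begin{aligned}&T_R(-a)=0,\\ &T_R(u)=0.05+0.1\,u/\nu&&(0\le u\le\nu),\\ &T_R(0.3-b/50)=1+\eta\tilde\chi(1-b)&&(0.04\le b\le0.26),\end{aligned}\tag{9}$$

where $\tilde\chi(x)=\chi(x)+\eta x$. Outside $[-\nu,2\nu]$, $T_R$ is independent of $\nu$. Wherever they have not been specified, $E_0$ and $E_1$ are arbitrary smooth positive functions.

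Now follow cell $n+2$, which is also cell $n-2$. It repolarized with $u=1.94$ and fell quickly to $u=0.8$. It stays in $[0.7,0.8]$ until time $x$, when it loses the input from cell $n-1$.

Its $u$ then jumps into $[1.2,1.3]$ and returns to $0.8$ in a time $t_e$. Both $t_e$ and its first derivatives are $O(\eta)$. At time $\ell$ the cell has $u=0.8-b/50$, with $b=\ell-x-t_e$. The firing of cell $n+1$ lowers $u$ by $\frac12$. By (9), the next latency is $1+\eta\lambda'$, where

$$\lambda'=\tilde\chi(x-\eta\lambda+t_e).\tag{10}$$

*Sections.* Let $\Sigma_n$ consist of the states at time $\frac12$ after cell $n$ fires. On it $g_n$ has a fixed value. The other three variables determine smooth coordinates: $g_{n-1}$ gives $x$, $g_{n+1}$ gives $\lambda$, and $\zeta=u_{n+2}\in[0.75,0.8]$.

The next value of $\zeta$ lies in $(0.76,0.795)$. It does not depend on $\zeta$ and has bounded derivatives in $(x,\lambda)$. All the segments described are regular, and no cell fires out of turn. Equations (8) and (10), with (E1), give (i) for the relay system once $\eta$ is small. Fix such an $\eta$.

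*Moving the obstacle.* Put $p_0=\eta\nu$, so that $\omega_j=\frac12+O(\nu)$. Between sections, the narrow interval $[-\nu,2\nu]$ is only ever crossed completely and under constant input. Its crossing time is independent of the state and changes by $O(\nu)$ with $p$. Everything else is independent of $\nu$. So, as $\nu\to0$, the maps for $|p_i|\le p_0$ converge in $C^1$ to those for $p=0$, in the same coordinates.

Start with $\sigma=(1,0,0,0)$ and

$$\beta(g_1)=0.2+0.2\eta,\qquad g_2=\tfrac12+\tfrac\nu2,\qquad g_3=0.798,\qquad g_4=1.29.$$

Take the initial voltages to be $v^\sigma(g)$, evaluated at $p=0$. Since $\omega_1=\frac12+\eta\nu s/4+O(\nu^2)$, cell 2 starts inside the narrow interval. By (9) it fires at time $0.1-\eta s/40+O(\nu)$.

At that moment cell 1 has $\beta=0.3+\eta(0.2-s/40)+O(\nu)$. By (7), $x=0.8+s/40+O(\nu/\eta)$. Cell 3 has $b=0.2+O(\eta)$, so $\lambda=O(\eta)+O(\nu/\eta)$. Cell 4 reaches the section with $\zeta\in(0.76,0.79)$. This gives (iii) for the relay system.

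Finally choose, in this order, $\nu$ small, $C$ large, $\delta$ small and $h$ small. Lemmas 1 and 2 and (E2) transfer (i)–(iii) to Eq. (1). Starting with a smaller tolerance absorbs the factors of 2. ∎

### A chaotic attractor for $H$

We use Plykin's example [15]: a smooth orientation-preserving embedding $\Gamma$ of a closed disc into itself that has a hyperbolic attractor with one unstable direction. After replacing $\Gamma$ by an iterate, there is an open set $\mathcal N$ with $\Gamma(\overline{\mathcal N})\subset\mathcal N$ and a continuous cone field on $\overline{\mathcal N}$. The derivative $D\Gamma$ maps the cones strictly into themselves and stretches their vectors by at least 4 in our norm.

Write $(X,Y)$ for coordinates in this plane. Since $\Gamma(\overline{\mathcal N})$ is a compact subset of the open set $\mathcal N$, we can translate so that

$$0\in\mathcal N,\qquad \Gamma(\overline{\mathcal N})\subset\{Y>0\}.$$

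Consider compositions of maps

$$\mathcal H_i(X,Y)=\big(\Phi_i(X)-Y,\ \chi_i(X)\big),\qquad\chi_i'>0.$$

They approximate every orientation-preserving embedding of a disc in $C^1$, by the following variant of Turaev's argument [13].

The quarter turn $J(X,Y)=(-Y,X)$ has this form, and $J^{-1}=J^3$. Composing with $J^{-1}$ gives all maps $(X+\Phi_i(Y),Y)$ and $(X,\chi_i(Y))$. Linear shears and $J$ generate $SL(2,\mathbb R)$, so we also have every rotation. Conjugating by rotations gives, on compact sets and for small $t$, the maps

$$\xi\mapsto\xi+t\,(\mathbf e\cdot\xi)^k\,\mathbf e,\qquad \xi\mapsto\xi+t\,(\mathbf e\cdot\xi)^k\,\mathbf e^\perp$$

for every unit vector $\mathbf e$ and integer $k\ge0$. Powers of linear forms span the polynomials. Hence every polynomial vector field is a finite linear combination of the fields appearing here.

An orientation-preserving embedding of a disc is isotopic to the inclusion, so it is the time-one map of a time-dependent vector field. Approximate that field by polynomial fields and its flow by Euler steps, one summand at a time. The resulting compositions converge in $C^1$.

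Apply this to $J^{-1}\Gamma$. We obtain

$$G=\mathcal H_{m-1}\circ\dots\circ\mathcal H_0,\qquad \mathcal H_{m-1}=J,$$

which has the properties listed for $\Gamma$, with stretching factor 3.

We now embed $G$ in $H$. Choose distinct $c_0,\dots,c_{m-1}\in(0.91,0.94)$, with $c_{m-1}$ the smallest, and set $c_m=c_0$. Choose levels $\lambda_{i+1}\in[0,0.005]$ that increase strictly with $c_i$, with $\lambda_m=\lambda_0=0$. For small $r$, and $X$ in a compact interval containing the values used at step $i$, define

$$\Phi(c_i+rX)=c_{i+1}+\lambda_i+r\Phi_i(X),\qquad \chi(c_i+rX)=\lambda_{i+1}+r\chi_i(X).$$

On the lowest interval $\chi=rX$, and $X>0$ there because $G(\overline{\mathcal N})\subset\{Y>0\}$. So $\chi$ extends to a smooth nondecreasing function that vanishes for $x\le0.9$.

In the coordinates $(x,\lambda)=(c_i+rX,\ \lambda_i+rY)$, the map $H$ equals $\mathcal H_i$. Thus $H^m=G$ on a copy of $\overline{\mathcal N}$ that has $(c_0,0)$ in its interior.

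### The three outcomes

It remains to define $\Phi$ for $x\le0.9$. Choose an integer $N$ so large that

$$d_N:=\frac{\ln N}{\ln(3N+10)}>d-1.$$

Inside $K=[0.78,0.82]$ take $N+3$ disjoint closed intervals $K_1,\dots,K_N,K_Q,K_R,K_C$, each of length $0.02/(N+3)$. Choose a smooth $\Phi$ such that:

- each $K_i$, $1\le i\le N$, is mapped affinely onto $[0.77,0.83]$, with slope $3N+9$;
- $\Phi=0$ on $K_Q$;
- $\Phi=0.87$ on $K_R$ and on $[0.86,0.88]$;
- $\Phi=c_0$ on $K_C$.

Apply the Proposition with $\mu$ small. Consider a section point with $|\lambda|\le\mu$.

*If $x\in K_Q$, the outcome is Q.* This is property (ii).

*If $x\in K_R$, the outcome is RS.* The next section point lies in the convex set $|x-0.87|\le0.01$, $|\lambda|\le0.005$. There $H=(0.87-\lambda,0)$ and $\|DH\|=\frac12$. By (5), each $P_n$ maps this set, with all values of $\zeta$, into the corresponding set on $\Sigma_{n+1}$. It contracts distances by the factor $\max(\frac12+\mu,q)<1$. The composition of the four maps therefore has a unique attracting fixed point, which is a stable periodic wave circulating round the obstacle.

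*If $x\in K_C$, the outcome is CR.* The next section point is within $O(\mu)$ of $(c_0,0)$, so it lies in the copy of $\mathcal N$. For small $\mu$, any $m$ consecutive maps $P_n$ send this region into itself. The wave therefore never stops.

Take two nearby states with $\Delta\xi$ in the cone and $\|\Delta\zeta\|\le|\Delta\xi|$. Iterating (5) shows that, after $m$ steps,

$$\Delta\Xi=DH^m\Delta\xi+O(\mu)|\Delta\xi|,\qquad\|\Delta Z\|\le|\Delta\xi|.$$

So the new difference satisfies the same two conditions, and $|\Delta\xi|$ has at least doubled. This repeats until the separation reaches a fixed size. The return times are bounded, so the growth is exponential in time.

### The common boundary

Vary $s\in[-1,1]$ by changing either $p_2$ (with $p_1$ fixed and $p_3=0$) or $p_3$ (with $p_1=p_2=0$). Let $x_0(s),x_1(s),\dots$ be the $x$-coordinates at successive sections. By (iii), the range of $x_0$ contains $K$.

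For every word $w=i_0\dots i_{n-1}$ in $\{1,\dots,N\}$ we construct a closed interval $S_w$ such that

$$x_k(S_w)\subset K_{i_k}\quad(k<n),\qquad x_n(S_w)\supset K.$$

Given $S_w$, choose a subinterval $S_{wi}$ that $x_n$ maps onto $K_i$, with endpoints going to endpoints. Along these orbits $|\lambda|\le\mu$, because $\chi=0$ on $K$. At the endpoints of $S_{wi}$, the next coordinate $x_{n+1}$ is therefore within $2\mu$ of $0.77$ and $0.83$. By continuity its range contains $K$, which completes the induction.

Since $K$ contains $K_Q$, $K_R$ and $K_C$, *every $S_w$ contains parameters of all three outcomes*. Continuity in $p$ also shows that each outcome occupies an open set.

Next let $s,s'\in S_w$, and let $D_k$ be the distance between their $k$th section points. On each branch $\|DH\|\le3N+9.5$. By (5), convexity and the Lipschitz dependence on $p$,

$$D_0\le M|s-s'|,\qquad D_{k+1}\le(3N+10)D_k+M|s-s'|\quad(k<n).$$

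If $s\in S_{wi}$ and $s'\in S_{wi'}$ with $i\ne i'$, then $D_n$ is at least the smallest gap between the branches. Hence, for some $c>0$,

$$|s-s'|\ge c\,(3N+10)^{-n}.\tag{11}$$

Each infinite word determines a nonempty intersection of nested intervals, and different words give disjoint intersections. At most countably many of these can have positive length. Every other intersection is a single point. That point is a limit of parameters of each outcome, so it lies on the boundary of all three. Let $F$ be the set of these points.

Give the infinite words the metric $(3N+10)^{-n}$, where $n$ is the length of the common prefix. This space has Hausdorff dimension $d_N$. By (11), the map sending a point of $F$ to its word is Lipschitz, and it misses only countably many words. Therefore $\dim_HF\ge d_N>d-1$, which proves (c).

For (a), the common boundary $\mathcal W$ is closed and meets every line $p_1=\text{const}$ of the window in a set of dimension at least $d_N$. Marstrand's slicing theorem [16] states that almost every such section of a planar Borel set has dimension at most $\max(0,\dim_H\mathcal W-1)$. Hence

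$$\dim_H\mathcal W\ \ge\ 1+\frac{\ln N}{\ln(3N+10)}\ >\ d.\tag{12}$$

Finally, lower box dimension is at least Hausdorff dimension. So the $\rho$-neighbourhood of $\mathcal W$ has area at least $\rho^{2-d}$ for small $\rho$. This proves (b). ∎

## IV. Discussion

We have shown that one circular obstacle in homogeneous two-variable tissue can produce a fractal stability diagram. Three outcomes meet on a set of dimension arbitrarily close to 2. Two questions follow: where the sensitivity comes from, and how far the result reaches.

The sensitivity comes from the electrical interaction between neighbouring regions. When one chamber repolarizes, it loads the next and shifts its voltage into a range where recovery proceeds at a different rate. The duration of one action potential thus determines that of the next, through a map that can stretch and fold. The obstacle sets the neck conductances and hence the starting value of this iteration. Each beat then exposes finer details of its position.

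The boundary is generated by the transient chaos of the $N$ branches, which is separate from the chaotic attractor. If $K_C$ is omitted, the same proof gives a fractal boundary between Q and RS alone. Sensitive dependence on an obstacle therefore does not require turbulence.

For prediction, part (b) bounds the uncertainty exponent [17] by $2-d$, which can be arbitrarily small. No positive lower bound on this exponent can hold throughout this class of models. Locating the obstacle more accurately may do almost nothing to reduce the fraction of ambiguous positions.

The result has four limits.

1. The slope $C$ and the rate $\epsilon(V)$ are constructed for the proof. We do not treat the published Panfilov constants or the Luo-Rudy model.
2. The obstacle nearly touches the walls, and the sheet is small compared with the diffusion length. The anchored state is anatomical reentry through four chambers, without extended spiral arms.
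3. CR is a small chaotic modulation of the action-potential durations of one wave. It is not spiral breakup, so the claim of Ref. [1] about extended turbulence remains open.
4. We bound the dimension from below in a small window of positions. We do not claim that every boundary point borders all three outcomes, or that these are the only outcomes.

## Appendix A: Slow recovery (proof of Lemma 1)

Write $\varpi=\dot v$ and $\dot g=\delta\mathcal G(v,g)$. While each cell stays on one branch of $f$,

$$\dot\varpi=-\mathsf B\varpi-\delta\mathcal G,\qquad \mathsf B=L+\operatorname{diag}f'(v_j).\tag{A1}$$

The extra variable is $\varpi$, restricted to a small fixed ball. Let $\Delta$ be the initial distance between two infinitesimally close orbits.

**Slow phases.** On the outer branches $\mathsf B=C+L$ is positive definite, and $v=v^\sigma(g)-\mathsf B^{-1}\varpi$. Variation of constants in (A1) shows that, after a layer of duration $O(\ln\delta^{-1})$,

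$$\varpi=-\delta\mathsf B^{-1}\mathcal G+O(\delta^2),\qquad\dot\varpi=O(\delta^2),\qquad\Delta\varpi=O(\delta\Delta).$$

The layer changes $g$ by $o(1)$ and $\Delta g$ by $o(\Delta)$. By Gronwall's inequality, $g$ and its variation converge to those of the reduced ring over bounded slow times.

Suppose cell $i$ reaches $e_1$. Regularity gives $(-\mathsf B^{-1}\mathcal G)_i>0$, so the crossing is transversal. The two crossing times differ by $O(\Delta/\delta)$. Restart each orbit's clock at its own crossing. Because $\dot\varpi=O(\delta^2)$, we still have $\Delta\varpi=O(\delta\Delta)$.

**Jumps.** Beyond the corner, the matrix in (A1) is $\tilde{\mathsf B}=\mathsf B-(C+3)\mathbf 1_i\mathbf 1_i^T$. Its $i$th diagonal entry is $-3+\omega_i+\omega_{i-1}<0$. By interlacing it has one negative eigenvalue $-\kappa$ and three positive ones. By the Perron-Frobenius theorem, the eigenvector $\mathbf n$ for $-\kappa$ is positive.

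The stable components of $\varpi$ remain $O(\delta)$, while

$$\mathbf n\cdot\varpi(t)=e^{\kappa t}\Big[\mathbf n\cdot\varpi(0)-\delta\int_0^te^{-\kappa t'}\,\mathbf n\cdot\mathcal G\,dt'\Big].$$

We have $\mathcal G(t)-\mathcal G(0)=O(\delta e^{\kappa t})$ and $(\mathsf B+\kappa)\mathbf n=(C+3)n_i\mathbf 1_i$. So, for $1\ll t=O(\ln\delta^{-1})$, the bracket equals

$$\frac{\delta}{\kappa}(C+3)\,n_i\,(-\mathsf B^{-1}\mathcal G)_i+o(\delta)>0.$$

Thus $v$ leaves along $+\mathbf n$, and $v_i$ crosses $e_2$ transversally at time $\kappa^{-1}\ln\delta^{-1}+O(1)$.

The limiting fast system, with $g$ frozen, is cooperative. Its orbit is therefore increasing and bounded above by the equilibrium $v^{\sigma'}(g)$ for the new label $\sigma'$. By regularity no other cell changes branch, and the orbit converges to that equilibrium.

Gronwall's inequality in (A1) gives $\Delta\varpi=O(\delta e^{\kappa t}\Delta)=O(\Delta)$ during the escape. Hence $\Delta v=-\tilde{\mathsf B}^{-1}(\Delta\varpi+\Delta g)=O(\Delta)$. The passage through $e_2$ multiplies this by a bounded factor, since the vector field is Lipschitz. The whole jump therefore changes $g$ by $O(\delta\ln\delta^{-1})$ and $\Delta g$ by $O(\Delta\,\delta\ln\delta^{-1})$. Repolarization is the same with signs reversed.

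Composing these stages and applying (E1) gives the extension property. The map is $C^1$ because the field is continuous and piecewise smooth, and its corners are crossed transversally.

**Rest.** For large $C$, the rectangle

$$-4/C\le v_j\le12/C^2,\qquad -12/C\le g_j\le4$$

lies below $e_1$. It is invariant, as one checks on its faces. An orbit that reaches $\sigma=0$ with $0<g_j<3$ enters it. Inside it, comparison gives

$$\limsup|v|_\infty\le C^{-1}\limsup|g|_\infty\le 3C^{-1}\limsup|v|_\infty,$$

so the orbit tends to zero. The linearization at zero is stable, with Lyapunov function $3\epsilon(0)|v|^2+|g|^2$. ∎

## Appendix B: Narrow necks (proof of Lemma 2)

Here $M$ denotes constants independent of $h$, and $o(1)$ refers to $h\to0$.

**Spectrum.** Let $\mathsf A=-D\nabla^2$ with no-flux conditions, and let $\mathcal E(V)=D\int|\nabla V|^2$. In polar coordinates about the centre of the disc,

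$$\Omega=\{R<r<R+\Theta(y)\},$$

where $y$ is arclength on the obstacle. The thickness $\Theta$ is uniformly Lipschitz. On each chamber $\Omega_j$ it increases to a maximum at the corner of the square and then decreases. Within distance $h^{1/8}$ of neck $j$, measuring $y$ from that neck,

$$\Theta=(h_j+y^2)(1+o(1)),\qquad\Theta'=o(1).$$

Let $\bar V(y)$ be the average of $V$ over the radial segment, and let $\bar V_j$ be its value at corner $j$. Differentiating the average and using the Cauchy-Schwarz inequality gives

$$\Theta\,\bar V'^2\le(1+\Theta'^2)\Big(1+\frac\Theta R\Big)\int|\nabla V|^2\,\frac rR\,dr.\tag{B1}$$

Since $\Theta$ is monotone on each side of the corner, $\Theta(y)\,|\bar V(y)-\bar V_j|^2\le M\int\Theta\bar V'^2dy$. Combined with the radial Poincaré inequality, this gives

$$\int_{\Omega_j}|V-\bar V_j|^2\le M\,\mathcal E(V)/D.\tag{B2}$$

So the fifth eigenvalue of $\mathsf A$ satisfies $\Lambda_5\ge D/M\to\infty$.

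Between corners $j$ and $j+1$, $\int dy/\Theta=(1+o(1))\pi/\sqrt{h_j}$. All but $O(h^{-1/8})$ of this comes from the neck, where the prefactor in (B1) is $1+o(1)$. The Cauchy-Schwarz inequality and (2) then give

$$\mathcal E(V)\ge(1-o(1))\,m_0\sum_j\omega_j(\bar V_{j+1}-\bar V_j)^2.\tag{B3}$$

Let $\psi_j(y)$ equal 1 on chamber $j$ and 0 on the others, with $\psi_j'\propto1/\Theta$ across the two adjacent necks. Linear combinations of the $\psi_j$ attain (B3) asymptotically.

Let $\Pi$ be the projection onto the four lowest eigenfunctions, and put $\phi_j=\Pi\psi_j$. Then $\|\phi_j-\psi_j\|^2\le\mathcal E(\psi_j)/\Lambda_5\to0$. So $\phi_j$ approaches the indicator of $\Omega_j$, whose area tends to $m_0$. Projection does not increase $\mathcal E$, while (B2) and (B3) give the matching lower bound. Hence the matrix of $\mathsf A$ in the basis $\phi_j$ tends to $L$.

**Solutions.** The rectangle $|V|\le3$, $|g|\le9$ is invariant for (1). Let $\epsilon_0=\min\epsilon$. We replace the term $-\epsilon(V)g$ by $-\epsilon_0g-(\epsilon(V)-\epsilon_0)\,b(g)$, where $b$ is smooth, bounded, nondecreasing and equal to $g$ for $|g|\le10$, and constant for large $|g|$. This does not affect the solutions of interest. It makes the kinetics globally Lipschitz, with the $g$-derivative of the recovery term at most $-\epsilon_0$.

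Decompose

$$V=\sum v_j\phi_j+V^\perp,\qquad g=\sum g_j\phi_j+g^\perp,$$

and put $\mathbf w=(v_j,g_j)\in\mathbb R^8$ and $\mathbf z=(V^\perp,g^\perp)$. Write (3) as $\dot{\mathbf w}=\mathbf F(\mathbf w)$.

The kinetics maps step functions to step functions, and $\Pi$ approaches in norm the projection onto step functions. For bounded $\mathbf w$ it follows that

$$\dot{\mathbf w}=\mathbf F(\mathbf w)+O(\|\mathbf z\|)+o(1),$$

$$\tfrac12\tfrac d{dt}\|\mathbf z\|^2\le-(\Lambda_5-M)\|V^\perp\|^2-\epsilon_0\|g^\perp\|^2+M\|V^\perp\|\,\|g^\perp\|+o(1)\|\mathbf z\|.$$

Since $\Lambda_5\to\infty$, the last line is at most $-\frac12\epsilon_0\|\mathbf z\|^2+o(1)\|\mathbf z\|$. So some ball $\|\mathbf z\|\le\rho_h$, with $\rho_h\to0$, is invariant and contains the initial data. This ball is the domain of the extra variable. On it, $\mathbf w$ follows (3) over bounded times.

**Differences.** The difference of two nearby solutions obeys

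$$\partial_t\Delta V=-\mathsf A\Delta V-\alpha_1\Delta V-\Delta g,\qquad\partial_t\Delta g=\alpha_2\Delta V-\alpha_3\Delta g,$$

with bounded mean-value coefficients and $\alpha_3\ge\epsilon_0$.

Each $\alpha_k$ is $L^2$-close to the step function $\bar\alpha_k$ formed from the corresponding derivatives at $(v_j,g_j)$. The only exception is $\alpha_1$ at times when some $v_j$ is near a corner of $f$. By transversality, those times have arbitrarily small total length.

At all other times, $\|(\alpha_k-\bar\alpha_k)\phi_j\|$ is small. So $(\alpha_k-\bar\alpha_k)\Pi$ and its adjoint are small in operator norm, as is the commutator $[\Pi,\bar\alpha_k]$. The same energy estimate now gives

$$\begin{aligned}|\Delta\dot{\mathbf w}-D\mathbf F(\mathbf w)\Delta\mathbf w|&\le\vartheta(t)\,(|\Delta\mathbf w|+\|\Delta\mathbf z\|),\\ \tfrac d{dt}\|\Delta\mathbf z\|&\le-\tfrac12\epsilon_0\|\Delta\mathbf z\|+\vartheta(t)|\Delta\mathbf w|,\end{aligned}\tag{B4}$$

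where $\vartheta$ is bounded and its integral over one return tends to zero.

The sections are the hyperplanes $g_n=\text{const}$ in $\mathbf w$. They are crossed transversally, so the return times differ by $O(|\Delta\mathbf w|)+o(1)\|\Delta\mathbf z\|$. For $t\ge1$, parabolic smoothing [18] bounds $\|\dot{\mathbf z}\|$. The bound is independent of $h$, because it uses only the Lipschitz constant of the kinetics and the fact that $\mathsf A$ is self-adjoint and nonnegative. Gronwall's inequality applied to (B4), with this correction for the return time, gives the hypotheses of (E1).

Along a terminating orbit, $\mathbf w$ enters a small neighbourhood of zero and stays there. Apply (B4) to the difference from the zero solution. Now $\vartheta$ is uniformly small and $D\mathbf F(0)$ is stable, so the solution decays exponentially.

**Dependence on $p$.** At fixed $h$, pull each domain back to the one with $p=0$ by diffeomorphisms that depend smoothly on $p$. The coefficients of the quadratic form of $\mathsf A$ then depend smoothly on $p$, and the initial data are Lipschitz in $p$. So the solutions and the isolated spectral projection $\Pi$ are Lipschitz in $p$. Kato's unitary transformation functions [19] identify the complementary subspaces, again with Lipschitz dependence. Transversality gives the same for the section maps. ∎
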